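# A short proof of Aougab's bound on k-systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aougab proved that on a fixed surface, a family of simple closed curves pairwise intersecting at most $k$ times has size at most exponential in $k$. We give a one-page elementary proof of a polynomial bound. It rests on one observation: two distinct curves whose normal coordinates agree modulo an odd number $m$ intersect at least $m-1$ times. Aougab's theorem on intersections of links follows, also with a polynomial bound. In a separate final section we show that the exact order of growth is $k^{3g-3+n}$.

## 1. Introduction

Let $S$ be a connected orientable surface of genus $g$ with $n$ punctures and Euler characteristic $\chi<0$. We treat boundary components as punctures, which changes neither the curves nor their intersection numbers. A *curve* is an isotopy class of essential, non-peripheral simple closed curves, and $i(\cdot,\cdot)$ is the geometric intersection number.

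The *$k$-curve graph* $\mathcal C_k(S)$ has the curves as vertices, and distinct curves are adjacent when they intersect at most $k$ times. Its cliques are called *$k$-systems*. Let $N_S(k)$ be its clique number.

### Previous results

Juvan, Malnič and Mohar [JMM] showed that $N_S(k)$ is finite, with a bound of roughly $k^k$ for fixed $S$. The main theorem of Aougab [Ao, Theorem 3.1] is
$$\log N_S(k)\le C_S\,k+C_S. \tag{1}$$
His proof uses the Masur–Minsky distance formula, hierarchies, and the distance estimates of Rafi and Choi–Rafi in Teichmüller space.

The simplest earlier proof of (1) that I know is due to Hubard and Parlier [HP, Corollary 1.3]. It also gives the best bound I have found in the literature for a general fixed surface,
$$N_S(k)\le e^6(|\chi|+1)\,e^{6\sqrt{2|\chi|k}}\qquad(k\ge1),$$
and it allows curves with self-intersections. Following [AS] and [ABG], they construct a hyperbolic metric adapted to the family by the Koebe–Andreev–Thurston circle packing theorem. They then apply Buser's bound on the number of closed geodesics, which is uniform over all hyperbolic metrics.

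On the torus, Agol [Ag] showed that a $k$-system has at most $p+1$ elements for every prime $p>k$; see also [AG]. For the different regime in which $k$ is fixed and the surface grows, see Przytycki [Pr] and Greene [Gr].

### What is new

Put $E=6g-6+3\max(n,1)$.

**Theorem 1.** *For every $k\ge0$, the graph $\mathcal C_k(S)$ has a proper colouring with at most $(k+3)^E$ colours. In particular,*
$$N_S(k)\le (k+3)^E.$$

This implies (1) for every $S$ and every $k$. The colour of a curve is its vector of normal coordinates in one fixed triangulation, reduced modulo an odd integer.

Section 2 contains the whole proof. It uses only ideal triangulations and the first properties of geodesic representatives: they exist, are simple, and realize intersection numbers [FM, Chapter 1]. It needs no adapted metric, no estimate of length or area, and no counting theorem.

The second theorem of [Ao], Theorem 4.1, is a quasi-polynomial bound on the intersection of the links of a filling pair. Section 3 deduces a polynomial bound from Theorem 1.

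**Corollary 2.** *If two curves or multicurves $\alpha,\beta$ fill $S$, then at most $N_S(8k^2)\le(8k^2+3)^E$ curves intersect each of them at most $k$ times.*

Section 4 is a supplement, and neither result above depends on it. It combines our lemma with standard train track theory and Mirzakhani's curve count to find the exact exponent.

**Theorem 3.** *Let $d=3g-3+n\ge1$. There are constants $c,C>0$, depending only on $S$, such that*
$$c\,k^d\le N_S(k)\le C\,k^d\qquad\text{for all }k\ge1.$$

**Sources of ideas.** Reducing coordinates modulo an integer is Agol's idea on the torus, and it is phrased as a colouring in [GLRRX]. There it works because intersection number is a determinant. Our substitute for the determinant is a form of the familiar rule that the weights on a train track decide whether it splits left or right [PH]. Counting crossings by common subpaths is also classical [CL].

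**Remark.** The preprint version of [Ao] calls (1) essentially sharp, citing $k$-systems of size about $g^{k/2}$. By Theorem 1, no exponential lower bound holds with $S$ fixed and $k\to\infty$. The preprint's corollary on diameters of maximum $k$-systems is deduced from such a lower bound, and we make no claim about it.

## 2. Proof of Theorem 1

### Setting

We may assume that $S$ has a puncture. Indeed, if $S$ is closed, choose a hyperbolic metric and remove a point lying on none of the countably many closed geodesics. The simple closed geodesics remain essential and pairwise non-isotopic, and their intersection numbers do not increase. So $\mathcal C_k(S)$ is a subgraph of the $k$-curve graph of the punctured surface.

Fix a complete finite-area hyperbolic metric and a geodesic ideal triangulation. The triangulation has $E$ edges. Represent curves by geodesics. The *normal coordinates* of a curve are the numbers of times it crosses these $E$ edges.

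The triangulation lifts to a tiling of $\mathbb H^2$ whose dual graph is a trivalent tree $T$. Paths in $T$ are unoriented, do not backtrack, and have at least one edge. Each lift of a curve follows a bi-infinite path in $T$. Two distinct lifts, of the same curve or of different curves, share at most a finite path, since they have no common endpoint at infinity.

For a curve $\alpha$ and a finite path $P$, let
$$\alpha(P)=\text{the number of lifts of $\alpha$ that follow }P.$$
For a single edge $e$ of $T$, the number $\alpha(e)$ is one of the normal coordinates of $\alpha$.

### The lemma

**Lemma.** *Let $m\ge3$ be odd. If distinct curves $\alpha,\beta$ have the same normal coordinates modulo $m$, then $i(\alpha,\beta)\ge m-1$.*

*Proof.* Put $f(P)=\alpha(P)-\beta(P)$, and call $P$ *bad* if $f(P)\not\equiv0\pmod m$.

Bad paths exist. Take a lift of $\alpha$ and an edge on its path. Only finitely many other lifts of $\alpha$ or $\beta$ follow that edge, and each of them eventually leaves the path. So a long enough subpath $P$ has $\alpha(P)=1$ and $\beta(P)=0$.

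By hypothesis, no path with one edge is bad. No path with two edges is bad either. Indeed, if $e_1,e_2,e_3$ are the edges at a vertex, then
$$2f(e_1e_2)=f(e_1)+f(e_2)-f(e_3),$$
and $m$ is odd.

Take a shortest bad path and delete its two end edges, leaving a path $Q$. Let $p,q$ be the edges extending $Q$ at one end and $r,s$ those at the other, with $p$ and $r$ on the same side of $Q$:

```
   p \             / r
      o---- Q ----o
   q /             \ s
```

The paths $pQ$, $Qr$ and $qQ$ are too short to be bad. A lift following $pQ$ continues along exactly one of $r,s$, so $f(pQr)+f(pQs)=f(pQ)\equiv0$. The same reasoning for $Qr$ and $qQ$ gives
$$f(pQs)\equiv-f(pQr)\equiv f(qQr)\equiv-f(qQs)\pmod m. \tag{2}$$
One of these four paths is bad, so all four are. In particular, each of the two *diagonals* $pQs$ and $qQr$ is followed by some lift of $\alpha$ or $\beta$.

Two geodesics following different diagonals cross, because their endpoints alternate on the circle at infinity. Since $\alpha$ and $\beta$ are simple, neither has lifts along both diagonals. After exchanging $\alpha$ and $\beta$ if necessary, we therefore have
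$$\alpha(pQs)=u\ge1,\qquad \beta(qQr)=v\ge1,\qquad \alpha(qQr)=\beta(pQs)=0.$$
Now (2) says that $u\equiv-v\pmod m$. Hence $u+v\ge m$.

We have found $uv$ crossing pairs of lifts, and each pair has common path exactly $Q$. They give distinct points of $\alpha\cap\beta$. Otherwise a nontrivial deck transformation would send one pair to another and so preserve the finite path $Q$. This is impossible, since it has infinite order and the deck group acts freely on $T$. Thus
$$i(\alpha,\beta)\ge uv\ge u+v-1\ge m-1.\qquad\square$$

### Conclusion

Let $m$ be whichever of $k+2$ and $k+3$ is odd. Colour each curve by its normal coordinates modulo $m$. There are at most $m^E\le(k+3)^E$ colours. By the Lemma, distinct curves of the same colour intersect at least $m-1>k$ times. This proves Theorem 1. $\blacksquare$

## 3. Proof of Corollary 2

We show that the curves in question form an $8k^2$-system. Let $\gamma,\delta$ be two of them. Put $\alpha,\beta,\gamma,\delta$ in pairwise minimal position with no triple points. Since $\alpha\cup\beta$ fills, it meets both $\gamma$ and $\delta$. It cuts each of them into at most $2k$ simple arcs.

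Model each complementary region of $\alpha\cup\beta$ on a round disc, with its puncture, if any, at the centre. A simple arc in such a region cuts off an unpunctured disc. So it is homotopic, with endpoints fixed, to an arc that runs radially inwards, follows a concentric circle for less than a full turn, and runs radially outwards.

Redraw all the arcs this way, using distinct circles, and using smaller circles for $\gamma$ than for $\delta$. An arc of $\gamma$ now crosses an arc of $\delta$ at most twice, at most once on each of its radial segments. The redrawn loops need not be simple, but $i(\gamma,\delta)$ is the minimum over all transverse representatives of the two homotopy classes. Hence
$$i(\gamma,\delta)\le2(2k)^2=8k^2.\qquad\blacksquare$$

## 4. Supplement: proof of Theorem 3

This section uses two published results.

**Train tracks** ([PH]; see §3.2 there for the form $\omega$). There are finitely many trivalent complete train tracks on $S$ such that every curve is carried by one of them. The complementary regions of such a track $\tau$ are trigons and once-punctured monogons, or a once-punctured bigon if $S$ is the once-punctured torus. The real solutions of the switch conditions form a vector space of dimension $2d$. On this space the Thurston form, normalized as
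$$\omega(x,y)=\sum_{\text{switches }w}\bigl(x(l_w)\,y(r_w)-x(r_w)\,y(l_w)\bigr),$$
is nondegenerate. Here $l_w$ and $r_w$ are the left and right branches into which $\tau$ forks at $w$.

**Curve counting** ([Mi, Theorem 1.1]). For a fixed complete finite-area hyperbolic metric on $S$, there is $c_0>0$ such that, for all large $L$, at least $c_0L^{2d}$ simple closed geodesics have length at most $L$.

### Upper bound

It suffices to bound a $k$-system $X$ carried by one of the tracks $\tau$. Fix a carried representative of each member of $X$, and use the same letter for a curve and its weight vector.

Let $S'$ be $S$ with one point removed from each trigon. Then $\tau$ is dual to an ideal triangulation of $S'$, and the weights of a carried curve are its normal coordinates. We use the setting of Section 2 on $S'$.

**Step 1: $X$ is a $k$-system on $S'$.** Draw distinct $\alpha,\beta\in X$ as simple curves in a tie neighbourhood $U\subset S'$ of $\tau$, transverse to the ties and to each other. Among such representatives of their classes in $S'$, choose a pair with the fewest crossings.

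If they are not in minimal position in $S$, they bound an innermost bigon $D\subset S$ [FM, Proposition 1.7]. Recall that the *index* of a region is its Euler characteristic minus half its number of cusps. By the Poincaré–Hopf formula, the index of $D$ is the sum of the indices of the complementary regions it contains. As $D$ contains no puncture, these regions are trigons, each of index $-\tfrac12$. But $D$ has at most two cusps, so its index is nonnegative.

Hence $D\subset U$, and both corners of $D$ are cusps. Exchanging its two sides removes two crossings and keeps the curves transverse to the ties, a contradiction. So the chosen representatives cross $i(\alpha,\beta)\le k$ times.

**Step 2: $|\omega(\alpha,\beta)|\le2k$ for all $\alpha,\beta\in X$.** We may assume $\alpha\ne\beta$. Consider a lift of $\alpha$ and a lift of $\beta$ whose paths in $T$ meet. They share a finite path $Q$. Both are train paths, so at each end of $Q$ they part at a fork of the track. Facing out of $Q$, give that end the score $+1$ if the lift of $\alpha$ turns left, and $-1$ if it turns right.

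Add the scores of all such pairs, taken up to deck transformations. The switch $w$ contributes $\alpha(l_w)\beta(r_w)-\alpha(r_w)\beta(l_w)$, so the total is $\omega(\alpha,\beta)$.

On the other hand, the two scores of a pair cancel unless the lifts follow the two diagonals through $Q$, in which case they cross. By Step 1 there are at most $k$ crossing pairs up to deck transformations. Each contributes at most $2$ in absolute value.

**Step 3: counting.** Let $\Lambda\cong\mathbb Z^{2d}$ be the lattice of integer solutions of the switch conditions. Let $\Delta\ge1$ be the absolute value of the determinant of $\omega$ in a basis of $\Lambda$. Put
$$m=12\Delta k+1,\qquad V=\Lambda/m\Lambda.$$
Since $m$ is odd and $m-1>k$, the Lemma and Step 1 show that $X$ injects into $V$.

We finish with the standard orthogonality estimate, as in Lindsey's lemma. Since $m$ is coprime to $\Delta$, the form $\omega$ is nondegenerate on $V$. So the matrix
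$$M=\bigl(e^{2\pi\sqrt{-1}\,\omega(x,y)/m}\bigr)_{x,y\in V}$$
satisfies $MM^*=m^{2d}I$ and has operator norm $m^d$. By Step 2, every entry indexed by $X\times X$ has argument between $-\pi/3$ and $\pi/3$, hence real part at least $\frac12$. Therefore
$$\tfrac12|X|^2\le\operatorname{Re}\langle M\mathbf 1_X,\mathbf 1_X\rangle\le m^d|X|,$$
which gives $|X|\le2(12\Delta k+1)^d$. Summing over the finitely many tracks proves the upper bound.

### Lower bound

This is the usual comparison of length with intersection number. Fix a complete finite-area hyperbolic metric on $S$. All simple closed geodesics lie in one compact subset. So there is $\varepsilon>0$ such that two segments of length at most $\varepsilon$, taken from distinct simple closed geodesics, cross at most once.

Cutting into such segments shows that the simple closed geodesics of length at most $\varepsilon\lfloor\sqrt k\rfloor$ form a $k$-system. For large $k$ it has at least $c_0(\varepsilon\lfloor\sqrt k\rfloor)^{2d}\ge ck^d$ elements. Since $N_S(k)\ge1$, decreasing $c$ covers the remaining values of $k$. $\blacksquare$
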